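\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Q}{\mathcal{QM}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Extreme points and approximate quasi-identities]{Extreme points and approximate quasi-identities: a short proof and a correction}
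\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaneda's theorem relating contractive approximate quasi-, left, right, and two-sided identities of an operator algebra to its quasi-multiplier and to extreme points. It uses one Hilbert space inequality and the Hahn--Banach theorem. The theorem has a version in the second dual and a version in an arbitrary representation. We prove the first in full. One direction of the second is false as stated: we give a counterexample, and prove that direction under an additional hypothesis on the representation. Finally, we show that the multiplier condition in the quasi-identity case is superfluous.
\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}

M.~Kaneda and V.~I.~Paulsen showed that every operator algebra product on an operator space $X$ has the form $m_z(x,y)=xzy$ for a contractive quasi-multiplier $z$ (\cite{KP}~Theorem~2.6). Prompted by a question of G.~K.~Pedersen, Kaneda then studied how approximate identities of $(X,m_z)$ are reflected in $z$. His main theorem (\cite{K1}~Theorem~4.11) is phrased in terms of the weak$^*$-closure $Y$ of $X$. It says that a contractive approximate left, right, or two-sided identity exists exactly when $z^*\in Y$ and $z$ is an isometry, a co-isometry, or a unitary, respectively. It also says that a contractive approximate quasi-identity exists if $z^*$ is an extreme point of the unit ball of $Y$ and $z^*z$ and $zz^*$ are one-sided multipliers of $X$.

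The proof in \cite{K1} passes to an auxiliary ternary ring of operators inside $Y$ and applies Kadison's theorem on extreme points (\cite{Kad}~Theorem~1) there. It then shows that $z$ is a partial isometry, and returns to $Y$ by a perturbation argument. We replace all of these steps by the inequality
$$t+\tfrac12(1-t^2)\le1 .$$
The passage from $Y$ to $X$ rests on convexity, as it does in \cite{K1}, but we reduce it to a single separation that serves all four kinds of identity. No result of \cite{K1} is used.

The theorem cannot be proved exactly as printed. It allows $Y$ to be formed either in the second dual of the linking algebra or in any faithful nondegenerate representation of that algebra. In the second setting, the condition on $z$ does not imply the existence of an approximate identity of any of the four kinds. We prove every other implication of the theorem as stated. We prove the remaining ones for the representations in which $Y$ is the second dual of $X$. A journal version of \cite{K1} appeared as \cite{K2}. All statements and numbers quoted here are those of \cite{K1}, and we have not compared them with the journal text.

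In Section~\ref{section: pre} we fix notation. Section~\ref{section: main} contains the whole proof of the theorem.

In Section~\ref{section: example} we give the counterexample, which is a maximal ideal of the disk algebra.

In Section~\ref{section: remove} we go beyond \cite{K1} and remove the condition on $z^*z$ and $zz^*$ from the quasi-identity case. This section is not needed for the earlier ones.

\section{Preliminaries.}\label{section: pre}

Operator spaces are norm-closed, and $\Ball(X)$ is the closed unit ball of $X$. Stars denote Hilbert space adjoints, and primes denote Banach space duals and adjoints.

Let $C^*(\partial X)$ be the linking $C^*$-algebra of the triple envelope $\T(X)$ of $X$ (\cite{Ham}; \cite{BL}~Section~8.3). Except in Section~\ref{section: example}, we need only know that $X$ lies in its $(1,2)$-corner and generates it. By a {\bf representation} we mean a faithful nondegenerate $*$-representation $\pi$ of $C^*(\partial X)$. It acts on a direct sum $\Hi_1\oplus\Hi_2$ determined by the corners. Suppressing $\pi$, we have $X\subset\B(\Hi_2,\Hi_1)$. Every word in $X$ and $X^*$ begins with a letter from one of these two spaces, so nondegeneracy gives
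\begin{equation}\label{eq:nondeg}
\overline{\operatorname{span}}\,X\Hi_2=\Hi_1,\qquad\overline{\operatorname{span}}\,X^*\Hi_1=\Hi_2 .
\end{equation}
We write $1$ for the identity operator on either space.

\begin{definition}(\cite{K1}~Definitions~3.1, 3.3, and 4.2)
\begin{enumerate}
\item The {\bf quasi-multiplier spaces} of $X$ are
\begin{align*}
\Q''(X)&:=\{z\in(\T(X)^*)''\subset C^*(\partial X)''\;;\;XzX\subset X\},\\
\Q_\pi(X)&:=\{z\in\B(\Hi_1,\Hi_2)\;;\;XzX\subset X\}.
\end{align*}
For a contraction $z$ in either space, $(X,m_z)$ is $X$ with the product $m_z(x,y):=xzy$.
\item An {\bf approximate quasi-identity} of a normed algebra $\A$ is a net $\{u_\alpha\}\subset\A$ such that $\|a-u_\alpha a-au_\alpha+u_\alpha au_\alpha\|\to0$ for all $a\in\A$.
\end{enumerate}
\end{definition}

In $(X,m_z)$ the last condition reads $\|(1-u_\alpha z)x(1-zu_\alpha)\|\to0$ for all $x\in X$.

Let $Y$ be the weak$^*$-closure of $X$ in a representation. Since multiplication is separately weak$^*$-continuous, $XzX\subset X$ implies $YzY\subset Y$.

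\begin{definition}
A representation is {\bf admissible} if the weak$^*$-continuous map $X''\to Y$ extending the inclusion of $X$ is an isometric weak$^*$-homeomorphism onto $Y$. We then identify $Y$ with $X''$.
\end{definition}

The universal representation identifies $C^*(\partial X)''$ with the weak$^*$-closure of $C^*(\partial X)$. Under this identification $Y=X^{\perp\perp}\cong X''$ and $\Q''(X)\subset\Q_\pi(X)$. Thus the universal representation is admissible, and working in $C^*(\partial X)''$ is a special case of working in an admissible representation.

\section{The characterization theorem}\label{section: main}

The first lemma is a form of the necessity half of Kadison's theorem; see \cite{Mi} and \cite{Har} for other extensions of that theorem. Perturbing a contraction by its defect operators is a classical device, familiar from the M\"obius transformations in \cite{Har}. What matters here is that it works in any linear space containing the perturbation.

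\begin{lemma}\label{lm:extreme}
Let $Y\subset\B(\Hi_2,\Hi_1)$ be a subspace, and let $v\in\ext(\Ball(Y))$ satisfy $Yv^*Y\subset Y$. Then
\begin{equation}\label{eq:defect}
(1-vv^*)\,x\,(1-v^*v)=0,\qquad\forall x\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Ball(Y)$ and $y:=(1-vv^*)x(1-v^*v)\in Y$. Take unit vectors $\xi\in\Hi_2$ and $\eta\in\Hi_1$, and put $t:=|\langle v\xi,\eta\rangle|$. Since $0\le1-v^*v\le1$,
$$\|(1-v^*v)\xi\|^2\le1-\|v\xi\|^2\le1-t^2,$$
and likewise $\|(1-vv^*)\eta\|^2\le1-t^2$. Hence
$$|\langle(v\pm\tfrac12y)\xi,\eta\rangle|\le t+\tfrac12(1-t^2)\le1 .$$
So $v\pm\frac12y\in\Ball(Y)$, and $y=0$ because $v$ is extreme.
\end{proof}

The second lemma is the standard convexity principle behind the construction of approximate identities from the second dual (compare \cite{ER} and \cite{BL}~Proposition~2.5.8).

\begin{lemma}\label{lm:separate}
Let $X$ be a Banach space and $v\in\Ball(X'')$. There is a net $\{u_\alpha\}\subset\Ball(X)$ such that $\|Tu_\alpha-T''v\|\to0$ for every bounded linear map $T:X\to X$ with $T''v\in X$.
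\end{lemma}

\begin{proof}
Given finitely many such maps, put $T:=(T_1,\dots,T_m):X\to X^m$. For every $f\in(X^m)'$,
$$\re f(T''v)=\re\langle v,f\circ T\rangle\le\|f\circ T\|=\sup_{u\in\Ball(X)}\re f(Tu).$$
By the Hahn--Banach theorem, $T''v$ lies in the norm closure of the convex set $T(\Ball(X))$. Now index the net by finite sets of maps and tolerances $\varepsilon>0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be an operator space, and let $z$ be in $\Ball(\Q''(X))$ or $\Ball(\Q_\pi(X))$. Consider the following four cases.
\begin{center}
\begin{tabular}{cll}
&{\em Condition on $z$}&{\em Kind of identity}\\[2pt]
{\em(1)}&$z^*\in\ext(\Ball(Y))$, $z^*zX\subset X$, $Xzz^*\subset X$&quasi-\\
{\em(2)}&$z^*\in Y$, $z^*z=1$&left\\
{\em(3)}&$z^*\in Y$, $zz^*=1$&right\\
{\em(4)}&$z^*\in Y$, $z^*z=1$, $zz^*=1$&two-sided
\end{tabular}
\end{center}
In each case consider these statements:
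\begin{enumerate}
\item[(i)] $z\in\Q''(X)$ satisfies the condition, with $Y$ the weak$^*$-closure of $X$ in $C^*(\partial X)''$;
\item[(ii)] $(X,m_z)$ has a contractive approximate identity of the indicated kind;
\item[(iii)] $z\in\Q_\pi(X)$ satisfies the condition, with $Y$ the weak$^*$-closure of $X$ in $\B(\Hi_1\oplus\Hi_2)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] In all four cases, {\em(i)}$\Rightarrow${\em(ii)}. If $\pi$ is admissible, then also {\em(iii)}$\Rightarrow${\em(ii)}.
\item[(b)] In cases {\em(2)--(4)}, {\em(ii)}$\Rightarrow${\em(i)} when $z\in\Q''(X)$, and {\em(ii)}$\Rightarrow${\em(iii)} when $z\in\Q_\pi(X)$, for every $\pi$.
\end{enumerate}
\end{theorem}

This is \cite{K1}~Theorem~4.11 with the definitions of its multiplier spaces and local unitaries written out. The only change is the hypothesis that $\pi$ is admissible in~(a), and Example~\ref{ex:disk} shows that it cannot be omitted.

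\begin{proof}
By Section~\ref{section: pre}, (i) is (iii) for the universal representation, so we need only treat (iii).

$\underline{\text{(a):}}$ Put $v:=z^*\in\Ball(Y)=\Ball(X'')$, and let $\{u_\alpha\}$ be the net of Lemma~\ref{lm:separate}. For $x\in X$, the second adjoints of the maps $u\mapsto uzx$ and $u\mapsto xzu$ on $X$ are given by the same formulas on $Y$, by weak$^*$-continuity. Hence, in norm,
\begin{equation}\label{eq:limits}
u_\alpha zx\to vzx\ \text{ if }vzx\in X,\qquad xzu_\alpha\to xzv\ \text{ if }xzv\in X.
\end{equation}
In cases (2)--(4) we have $vzx=x$, or $xzv=x$, or both, and we are done. In case (1) both limits in (\ref{eq:limits}) hold, and $(1-vz)x(1-zv)=0$ by Lemma~\ref{lm:extreme}. Therefore
$$(1-u_\alpha z)x(1-zu_\alpha)=(v-u_\alpha)zx\,(1-zu_\alpha)+(1-vz)\,xz(v-u_\alpha)\to0 .$$

$\underline{\text{(b):}}$ Let $e\in\Ball(Y)$ be a weak$^*$ cluster point of a contractive approximate left identity. Then $ezx=x$ for all $x\in X$, so $ez=1$ by (\ref{eq:nondeg}). Thus
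$$(z-e^*)^*(z-e^*)=z^*z+ee^*-2\le0 .$$
So $z^*=e\in Y$ and $z^*z=ez=1$, which is case (2). Taking adjoints gives case (3), and the two together give case (4).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The argument for (b) is that of \cite{KP}~Proposition~2.10, applied to a cluster point as in \cite{K1}.
\item Lemma~\ref{lm:extreme} with $Y=X$ shows that $z^*$ is a quasi-identity of $(X,m_z)$ whenever $z^*\in\ext(\Ball(X))$. This is \cite{K1}~Theorem~4.7~(1).
\item In cases (2)--(4), the theorem shows that (ii) is equivalent to the validity of (iii) in any one admissible representation.
\end{enumerate}
\end{remark}

\section{A counterexample for general representations}\label{section: example}

We use the universal property of the triple envelope (\cite{Ham}; \cite{BL}~Section~8.3). If $X$ generates a ternary ring of operators $Z$, then $\T(X)$ is the quotient of $Z$ by a closed ternary ideal, and the quotient map is completely isometric on $X$.

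\begin{example}\label{ex:disk}
{\em There are $X$, $\pi$, and $z\in\Ball(\Q_\pi(X))$ for which {\em(iii)} holds and {\em(ii)} fails in all four cases of Theorem~\ref{th:main}.}

Let $\zeta$ be the coordinate function on the unit circle $\Tr$, and let
$$X:=\overline{\operatorname{span}}\{\zeta^n\;;\;n\ge1\}\subset C(\Tr).$$
This is the algebra of disk algebra functions that vanish at the origin. Since $\zeta\,\overline{\zeta^{n+2}}\,\zeta=\zeta^{-n}$ for $n\ge0$, the ternary ring generated by $X$ is $C(\Tr)$. So $\T(X)=C(K)$ for a closed set $K\subset\Tr$ such that restriction to $K$ is isometric on $X$. For $\lambda\in\Tr$, the function $\zeta(\lambda+\zeta)\in X$ attains its maximum modulus only at $\lambda$. Hence $K=\Tr$ and $C^*(\partial X)=\M_2(C(\Tr))$.

Let $\Omega\subset\Tr$ be the set of all roots of unity, and let $C(\Tr)$ act by multiplication on $\Hi_1=\Hi_2=\ell^2(\Omega)$. As $\Omega$ is dense, this gives a faithful unital representation $\pi$ of $\M_2(C(\Tr))$. Take $z:=1$. It belongs to $\Q_\pi(X)$, and $m_z$ is the pointwise product.

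At each point of $\Omega$ we have $\zeta^{n!}=1$ for all large $n$. So $\zeta^{n!}\to1$ weak$^*$ on $\ell^2(\Omega)$, and $z^*\in Y$. Moreover $z$ is unitary, and hence is an extreme point of the unit ball of $\B(\ell^2(\Omega))$. Thus (iii) holds in all four cases.

On the other hand, the contractive functional $f\mapsto\frac{df}{d\zeta}(0)$ takes the value $1$ at $\zeta$ and vanishes on every product of two elements of $X$. Therefore
$$\|\zeta-u\zeta\|=\|\zeta-\zeta u\|\ge1,\qquad\|\zeta-u\zeta-\zeta u+u\zeta u\|\ge1,\qquad\forall u\in X.$$
So $(X,m_z)$ has no approximate identity of any of the four kinds, bounded or not.
\end{example}

\begin{remark}
In \cite{K1} the implication (iii)$\Rightarrow$(ii) is said to have the same proof as (i)$\Rightarrow$(ii). That proof uses the fact that a net in $X$ which converges weak$^*$ to a point of $X$ converges weakly. This is true in $C^*(\partial X)''$ but not in a general representation. In the example, $\zeta^{n!}\zeta\to\zeta$ weak$^*$ but not weakly.
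\end{remark}

\section{Removing the multiplier condition}\label{section: remove}

The conditions $z^*zX\subset X$ and $Xzz^*\subset X$ are imposed in \cite{K1} because $(1-uz)x(1-zu)$ is quadratic in $u$, while multiplication is only separately weak$^*$-continuous. They are restrictive (see \cite{K1}~Example~4.13 and the discussion before it). We avoid them by writing $1-u$ as a resolvent $(1+x)^{-1}$, after which a system of linear inequalities for $x$ suffices. The transform $x\mapsto x(1+x)^{-1}$, and the link between approximate identities and domination by real parts, come from the work of D.~P.~Blecher and C.~J.~Read on two-sided approximate identities (\cite{BR}~Theorem~2.1 and Lemma~2.5).

\begin{proposition}\label{pr:resolvent}
Let $\A$ be a closed subalgebra of a unital $C^*$-algebra $\D$. Suppose that $e\in\A^{\perp\perp}\subset\D''$ is an orthogonal projection with $(1-e)\A(1-e)=\{0\}$. Then $\A$ has a contractive approximate quasi-identity.
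\end{proposition}

\begin{proof}
Let $F\subset\A$ be finite and $n\in\N$, and put $G:=\{0\}\cup\{ni^ka\;;\;a\in F,\ 0\le k\le3\}$. We claim that some $x\in\A$ satisfies
\begin{equation}\label{eq:dominate}
\tfrac12+\re x\ge\re g,\qquad\forall g\in G.
\end{equation}
Otherwise the convex set $\{(\frac12+\re(x-g))_{g\in G}\;;\;x\in\A\}$ misses the open cone of positive invertible tuples in $(\D_{sa})^G$. Separating the two, we obtain positive functionals $\varphi_g$ on $\D$, with sum $\varphi\ne0$, such that
$$\tfrac12\varphi(1)+\re\varphi(x)\le\sum_{g\in G}\re\varphi_g(g),\qquad\forall x\in\A.$$
As $\A$ is a complex linear space, $\varphi$ vanishes on $\A$. Extending the functionals normally to $\D''$, we get $\varphi(e)=0$, and so $\varphi_g(e)=0$ for each $g$. By the Cauchy--Schwarz inequality, $\varphi_g(g)=\varphi_g(eg+ge-ege)=0$. Hence $\varphi(1)\le0$, a contradiction. This proves the claim.

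Put $h:=\re(1+x)$. Taking $g=0$ in (\ref{eq:dominate}) gives $h\ge\frac12$, so $\|1-t(1+x)\|<1$ for small $t>0$. By the Neumann series, $r:=(1+x)^{-1}$ exists in $\C1+\A$, and hence $u:=1-r=xr\in\A$. Moreover
$$1-u^*u=r^*\big((1+x)^*(1+x)-x^*x\big)r=r^*(2h-1)r\ge0,$$
so $\|u\|\le1$ and $\|r\|\le2$.

For $a\in F$, (\ref{eq:dominate}) gives $\pm n\re a\le h$ and $\pm n\im a\le h$. Thus $\|h^{-1/2}ah^{-1/2}\|\le2/n$. Since $rhr^*=r^*hr=\re r$, we conclude that
$$\|(1-u)a(1-u)\|=\|rar\|\le\|rh^{1/2}\|\cdot\frac2n\cdot\|h^{1/2}r\|=\frac2n\|\re r\|\le\frac4n .$$
The elements $u$, indexed by the pairs $(F,n)$, form the required net.
\end{proof}

\begin{theorem}\label{th:strong}
Let $z$ be in $\Ball(\Q''(X))$, or in $\Ball(\Q_\pi(X))$ for an admissible $\pi$, and let $Y$ be the corresponding weak$^*$-closure of $X$. If $z^*\in\ext(\Ball(Y))$, then $(X,m_z)$ has a contractive approximate quasi-identity.
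\end{theorem}

\begin{proof}
As in the proof of \cite{KP}~Theorem~2.6, where the formula is credited to \cite{BRS}, define
$$\theta:X\to\D:=\B(\Hi_1\oplus\Hi_2),\qquad\theta(x):=\left[\begin{matrix}xz&x(1-zz^*)^{1/2}\\0&0\end{matrix}\right].$$
Then $\theta(x)\theta(y)=\theta(xzy)$ and $\theta(x)\theta(x)^*=xx^*\oplus0$. So $\theta$ is an isometric isomorphism from $(X,m_z)$ onto a closed subalgebra $\A$ of $\D$. By separate weak$^*$-continuity, the isometry $\theta''$ from $Y=X''$ onto $\A^{\perp\perp}\subset\D''$ is also multiplicative for $m_z$.

Put $v:=z^*$. Equation~(\ref{eq:defect}) with $x=v$ gives $v(1-v^*v)^2=0$, so $v$ is a partial isometry; that is, $vzv=v$. Hence $e:=\theta''(v)$ is a contractive idempotent, and therefore an orthogonal projection. Applying $\theta''$ to Equation~(\ref{eq:defect}) gives $(1-e)\A(1-e)=\{0\}$. Now apply Proposition~\ref{pr:resolvent}.
\end{proof}

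\begin{thebibliography}{99}
\bibitem{BL} D.~P.~Blecher and C.~Le~Merdy, {\em Operator algebras and their modules: an operator space approach}, London Mathematical Society Monographs (New Series) 30, Oxford University Press, 2004.
\bibitem{BR} D.~P.~Blecher and C.~J.~Read, {\em Order theory and interpolation in operator algebras}, Studia Mathematica {\bf225} (2014), 61--95; arXiv:1407.1356.
\bibitem{BRS} D.~P.~Blecher, Z.-J.~Ruan, and A.~M.~Sinclair, {\em A characterization of operator algebras}, Journal of Functional Analysis {\bf89} (1990), 188--201.
\bibitem{ER} E.~G.~Effros and Z.-J.~Ruan, {\em On non-self-adjoint operator algebras}, Proceedings of the American Mathematical Society {\bf110} (1990), 915--922.
\bibitem{Ham} M.~Hamana, {\em Triple envelopes and \v{S}ilov boundaries of operator spaces}, Mathematics Journal of Toyama University {\bf22} (1999), 77--93.
\bibitem{Har} L.~A.~Harris, {\em Bounded symmetric homogeneous domains in infinite dimensional spaces}, Proceedings on Infinite Dimensional Holomorphy, Lecture Notes in Mathematics 364, Springer, 1974, 13--40.
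\bibitem{Kad} R.~V.~Kadison, {\em Isometries of operator algebras}, Annals of Mathematics {\bf54} (1951), 325--338.
\bibitem{K1} M.~Kaneda, {\em Extreme points of the unit ball of an operator space}, arXiv:math/0408235.
\bibitem{K2} M.~Kaneda, {\em Quasi-multipliers and algebrizations of an operator space. II. Extreme points and quasi-identities}, Journal of Operator Theory {\bf76} (2016), 219--248.
\bibitem{KP} M.~Kaneda and V.~I.~Paulsen, {\em Quasi-multipliers of operator spaces}, Journal of Functional Analysis {\bf217} (2004), 347--365.
\bibitem{Mi} P.~Miles, {\em $B^*$ algebra unit ball extremal points}, Pacific Journal of Mathematics {\bf14} (1964), 627--637.
\end{thebibliography}
\end{document}
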